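\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Rbb{\mathbb{R}}
\def\Zbb{\mathbb{Z}}
\def\setm{\setminus}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Monotone paths on zonotopes with the fewest flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A flip of a monotone path on a polytope reroutes the path around a two-dimensional face. A coherent monotone path on a $d$-polytope has at least $d-1$ flips, but other paths may have fewer. Athanasiadis and Santos showed that a monotone path on a $d$-dimensional zonotope with $n$ generators has at least $\lceil 2n/(n-d+2)\rceil-1$ flips, and that this bound is attained for infinitely many $n$ when $n-d$ is fixed. We prove that it is attained for all $d\geq 3$ and $n\geq d+2$, even by zonotopes whose generators are in general position. In particular, there are zonotopes of every dimension $d\geq 3$ whose graph of monotone paths is not $3$-connected.
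\end{abstract}

\section{Introduction}

We study how few local moves a monotone path on a polytope can admit. Let $P$ be a $d$-dimensional polytope and let $f$ be a linear functional that is nonconstant on every edge. A \emph{monotone path} is an $f$-increasing edge path from the lowest vertex of $P$ to the highest. The boundary of a $2$-dimensional face consists of two increasing arcs. If a monotone path contains one of them, then we may replace it by the other, and this move is called a \emph{flip}. Monotone paths and their flips form a graph $G(P,f)$. For example, the reduced words for the longest element of a finite Coxeter group and the braid moves between them form such a graph; see \cite{reiner.roichman}.

The fiber polytope construction of Billera and Sturmfels \cite{billera.sturmfels} singles out the \emph{coherent} monotone paths, which are the vertices of a polytope of dimension $d-1$. A coherent path therefore has at least $d-1$ flips. The whole graph $G(P,f)$ is connected \cite{billera.kapranov.sturmfels}, and Reiner conjectured that it is $(d-1)$-connected, as the graph of a $(d-1)$-polytope is. Athanasiadis, Edelman, and Reiner \cite{athanasiadis.edelman.reiner} proved this for simple polytopes, and they showed that $G(P,f)$ is $2$-connected whenever $d\geq 3$. They also disproved the conjecture in general by finding, for each $d\geq 4$, a $d$-polytope with a monotone path that has only two flips.

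The case of zonotopes is of special interest, since their monotone paths are the minimal galleries between antipodal chambers of real hyperplane arrangements. This leads to the following extremal problem.

\begin{question}\label{ques_main}
What is the least number of flips of a monotone path on a $d$-dimensional zonotope with $n$ generators? In particular, do paths with only two flips occur in every dimension?
\end{question}

Athanasiadis and Santos \cite{athanasiadis.santos} proved that there are at least $\lceil 2n/(n-d+2)\rceil-1$ flips when $n\geq d+2\geq 4$. For each fixed value of $n-d$, they showed that this bound is sharp for infinitely many $n$, and they obtained paths with three flips in every dimension $d\geq 3$. Their bound allows two flips as soon as $n\geq 3d-6$. To our knowledge, both parts of Question~\ref{ques_main} have remained open since their work. We answer them by showing that the bound is always attained.

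\begin{theorem}\label{thm_main}
Let $d\geq 3$ and $n\geq d+2$. The least number of flips of a monotone path on a $d$-dimensional zonotope with $n$ generators is
$$\left\lceil\frac{2n}{n-d+2}\right\rceil-1.$$
The minimum is attained by a zonotope in which any $d$ generators are linearly independent.
\end{theorem}

\begin{corollary}\label{cor_two}
Let $d\geq 4$. There is a $d$-dimensional zonotope with $n$ generators and a monotone path with exactly two flips if and only if $n\geq 3d-6$. For each such $n$, the least vertex connectivity of $G(Z,f)$ over all $d$-dimensional zonotopes $Z$ with $n$ generators and all generic $f$ is $2$.
\end{corollary}

The lower bound in Theorem~\ref{thm_main} is that of \cite{athanasiadis.santos}. We include a short proof in Section~\ref{sec_paths}, which applies to all oriented matroids. Our contribution is the matching construction. In Section~\ref{sec_frames}, we encode a path with few flips by a space of linear dependencies, which we call a frame, and we give explicit frames of corank $2$ and $3$. The main step is Proposition~\ref{prop_glue}, which combines two frames so that their coranks add and the bound on the number of flips is kept. We complete the proof in Section~\ref{sec_proof}.

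Working with linear dependencies is an instance of Gale duality, the standard tool when $n-d$ is small. Sharp examples for each fixed corank go back to \cite{athanasiadis.santos}, and we do not claim that the individual frames of small corank are new. Other extremal problems for $G(P,f)$, concerning its size and its diameter, are treated in \cite{athanasiadis.deloera.zhang} and \cite{reiner.roichman}.

\section{Monotone paths on zonotopes}\label{sec_paths}

In this section, we describe monotone paths and flips in terms of the generators of a zonotope, and we prove the lower bound. Our reference for zonotopes and oriented matroids is \cite{bjorner.ea}.

\subsection{Paths and dependencies}\label{subsec_dependencies}

Let $(v_e)_{e\in E}$ be $n$ nonzero, pairwise nonparallel vectors spanning $\Rbb^d$. They generate the zonotope $Z=\sum_{e\in E}[0,v_e]$. Negating a generator translates $Z$, so given a generic functional $f$ we may assume that $f(v_e)>0$ for all $e$. The vectors are in \emph{general position} if any $d$ of them are linearly independent.

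The \emph{dependency space} is
$$U=\Big\{u\in\Rbb^E:\ \sum_{e\in E}u_ev_e=0\Big\}.$$
Its dimension $n-d$ is the \emph{corank}. Its orthogonal complement $U^\perp$ consists of the vectors $(\psi(v_e))_{e\in E}$, where $\psi$ is a linear functional. Conversely, any subspace $U\subseteq\Rbb^E$ is the dependency space of the images of the standard basis vectors in $\Rbb^E/U$.

Call $I\subseteq E$ \emph{separable} if some $z\in U^\perp$ is negative on $I$ and positive on $E\setm I$. The vertices of $Z$ are the points $v_I=\sum_{e\in I}v_e$ with $I$ separable, and two vertices are adjacent when their sets differ by one element. Hence, a monotone path is an ordering of $E$ all of whose initial segments are separable. A flip reverses an interval of at least two consecutive elements of the ordering. If $d\geq 3$ and the generators are in general position, then every $2$-face is a parallelogram, so every flip transposes two consecutive elements.

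We use the following standard fact; see \cite{cordovil.moreira} and \cite[Sections 4.2 and 4.4]{bjorner.ea}.

\begin{lemma}\label{lem_interval}
If $I\subseteq J$ are separable, then there is an increasing edge path from $v_I$ to $v_J$, and any two such paths are connected by a sequence of flips.
\end{lemma}

\subsection{The lower bound}\label{subsec_lower}

\begin{proposition}[\cite{athanasiadis.santos}]\label{prop_lower}
If $d\geq 2$, then every monotone path on $Z$ has at least $\lceil 2n/(n-d+2)\rceil-1$ flips.
\end{proposition}

\begin{proof}
Suppose the path has $\varphi$ flips. There are at least two monotone paths, so $\varphi\geq 1$ by Lemma~\ref{lem_interval}. For each flip, cut the ordering after the first element of the interval that it reverses. This divides $E$ into intervals $B_1,\ldots,B_m$, where $2\leq m\leq\varphi+1$, and no flip takes place inside a single $B_k$. Set $B_0=B_m$.

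Fix $0\leq j\leq m-1$, and let $I=B_1\cup\cdots\cup B_j$. Suppose that $v_I$ lies on an edge parallel to $v_e$, where $e\in B_{j+1}$ is not the first element of $B_{j+1}$. Let $J$ be the initial segment ending at $e$. By Lemma~\ref{lem_interval}, there is an increasing path from $v_I$ to $v_J$ that begins with this edge, and it is connected by flips to the part of our path between $v_I$ and $v_J$. These two paths are distinct, so our path has a flip inside $B_{j+1}$, a contradiction.

In the same way, if $v_I$ lies on an edge parallel to $v_e$ with $e\in B_j$, then $e$ is the last element of $B_j$. For $j=0$, this follows by applying the argument at $v_E$ and using the central symmetry of $Z$. Since $v_I$ lies on at least $d$ edges, no two of them parallel, we get
$$d\leq n-|B_j|-|B_{j+1}|+2.$$
Summing over $j$ gives $2n\leq m(n-d+2)\leq(\varphi+1)(n-d+2)$.
\end{proof}

\begin{remark}\label{rem_OM}
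Lemma~\ref{lem_interval} holds for the topes of any simple oriented matroid of rank $d$, and every tope has at least $d$ neighbors. The same proof thus applies to maximal chains of topes. By Theorem~\ref{thm_main}, allowing nonrealizable oriented matroids does not lower the minimum when $d\geq 3$ and $n\geq d+2$.
\end{remark}

\section{Frames}\label{sec_frames}

In this section, we introduce a certificate for a path to have few flips, and we give the examples from which all of our zonotopes will be built.

\subsection{Definition and realization}\label{subsec_realization}

Let $E$ be a finite ordered set, divided into nonempty consecutive intervals $B_1,\ldots,B_m$ with $m\geq 3$. These intervals are the \emph{blocks}. A \emph{gap} of $B_k$ is a pair $(e,e')$ of consecutive elements of $B_k$, with $e<e'$. A \emph{frame} is such a set together with a subspace $U\subseteq\Rbb^E$ and a vector $u^g\in U$ for each gap $g$, subject to three conditions.

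\begin{enumerate}
\item[(F1)] For $0\leq j\leq m-1$, some $z\in U^\perp$ is negative on $B_1\cup\cdots\cup B_j$ and positive on the other blocks. Any such $z$ is called a \emph{$j$-separator}.
\item[(F2)] If $g=(e,e')$ is a gap of $B_k$, then $u^g_e<0<u^g_{e'}$, and $u^g$ vanishes on the rest of $B_k$. It is nonnegative on the earlier blocks, nonpositive on the later blocks, and nonzero somewhere outside $B_k$. We call $u^g$ the \emph{witness} of $g$.
\item[(F3)] For $1\leq j\leq m$, there is a linear functional $\gamma_j$ on $U$ such that $\sgn\gamma_j(u^g)=\sgn(k-j)$ for every $k$ and every gap $g$ of $B_k$.
\end{enumerate}

The \emph{corank} of the frame is $\dim U$, and its \emph{dimension} is $|E|-\dim U$. Condition (F3) is needed only to reach general position.

\begin{proposition}\label{prop_realize}
Suppose there is a frame with $m$ blocks, $n$ elements, and dimension $d\geq 3$. Then some $d$-dimensional zonotope with $n$ generators in general position has a monotone path with at most $m-1$ flips.
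\end{proposition}

\begin{proof}
We first show that every initial segment of $E$ is separable. Choose $j$-separators $z^j$ for $0\leq j\leq m-1$, and set $z^m=-z^0$. Fix $k$, and let
$$z(t)=(1-t)z^{k-1}+tz^k,\qquad 0\leq t\leq 1.$$
This vector is negative on the blocks before $B_k$ and positive on the blocks after it. For $e\in B_k$, the coordinate $z_e(t)$ passes from positive to negative at a single time $t_e$. If $g=(e,e')$ is a gap of $B_k$, then (F2) gives
$$u^g_ez_e(t)+u^g_{e'}z_{e'}(t)=-\sum_{i\notin B_k}u^g_iz_i(t)>0.$$
Taking $t=t_e$ shows that $t_e<t_{e'}$. The coordinates in $B_k$ therefore change sign one at a time and in order, as required.

Next we perturb $U$ so that the witnesses have no zero coordinates. The witnesses of a single block $B_j$ are linearly independent, since their restrictions to $B_j$ form a bidiagonal matrix. For $i\in B_j$, we may thus choose a linear functional $\eta_i$ on $U$ such that, for each gap $g=(e,e')$ of $B_j$, we have $\eta_i(u^g)=1$ if $i\leq e$ and $\eta_i(u^g)=-1$ if $i\geq e'$. Define $\iota:U\to\Rbb^E$ by
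$$\iota(u)_i=u_i+\varepsilon\gamma_j(u)+\varepsilon^2\eta_i(u),\qquad i\in B_j.$$
For small $\varepsilon>0$, this map is injective. By (F2) and (F3), the vector $\iota(u^g)$ for a gap $g=(e,e')$ has the sign pattern
\begin{equation}\label{eq_pattern}
+\ \text{before }e,\qquad -\ \text{at }e,\qquad +\ \text{at }e',\qquad -\ \text{after }e'.
\end{equation}

For a subspace of fixed dimension, containing a vector with a given zero-free sign pattern is an open condition. Hence, if $\varepsilon$ is small, every subspace $U'$ of the same dimension that is close enough to $\iota(U)$ has two properties. All initial segments of $E$ are separable with respect to $U'$, and $U'$ contains a vector with pattern (\ref{eq_pattern}) for every gap. We choose such a $U'$ that is the dependency space of vectors in general position, which is possible because these subspaces are dense.

Let $f$ be the functional given by a positive vector of $(U')^\perp$. The ordering of $E$ is then a monotone path. Suppose that some flip transposes a gap $(e,e')$. Then $\{i:i<e\}\cup\{e'\}$ is separable, so some $z\in(U')^\perp$ has signs opposite to (\ref{eq_pattern}) in every coordinate. This contradicts orthogonality. Every flip must therefore transpose the last element of a block with the first element of the next block, and there are only $m-1$ such pairs.
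\end{proof}

\subsection{Flexibility}\label{subsec_flexible}

To combine frames, we need to prescribe some coordinates of their separators. We write $B_0=B_m$, and we refer to the position between $B_j$ and $B_{j+1}$ as \emph{break $j$}, for $0\leq j\leq m-1$.

The breaks play symmetric roles. Move $B_1$ to the end of the ordering, and negate the coordinates in $B_1$ of every vector. Then, up to an overall sign, witnesses go to witnesses and $j$-separators go to $(j-1)$-separators, with indices taken modulo $m$. We call this operation \emph{rotation}. It reduces statements about any one break to statements about break $0$, where the separators are the positive vectors of $U^\perp$.

An \emph{end} is the first or last element of a block. Let $D_j$ consist of all elements of $B_j$ except the last, together with all elements of $B_{j+1}$ except the first. We say that break $j$ is \emph{solvable} if there are a set $N\subseteq E\setm D_j$ containing every end outside $D_j$, and nonzero linear forms $L_e$ on $\Rbb^N$ with nonnegative coefficients for $e\in E\setm N$, such that
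\begin{itemize}
\item for each $x\in\Rbb_{>0}^N$, there is a $j$-separator $z$ with $|z_e|=x_e$ for $e\in N$ and $|z_e|=L_e(x)$ for $e\notin N$, and
\item if $s\in D_j$ is an end, then $L_s$ has a positive coefficient at the other end of the block containing $s$.
\end{itemize}
A frame is \emph{flexible} if all of its breaks are solvable.

\begin{lemma}\label{lem_prescribe}
For a flexible frame, the following holds for every sufficiently large constant $C$. Let $S$ be a set of ends, at most one from each block, and let $t\in\Rbb_{>0}^S$. Assume that either
\begin{enumerate}
\item\label{prescribe_a} $S\cap D_j=\emptyset$, or
\item\label{prescribe_b} $S\cap D_j=\{s\}$ and $t_s\geq Ct_e$ for all $e\in S\setm\{s\}$.
\end{enumerate}
Then there is a $j$-separator $z$ with $|z_e|=t_e$ for all $e\in S$.
\end{lemma}

\begin{proof}
In case (\ref{prescribe_a}), we have $S\subseteq N$, so we may extend $t$ to any positive vector on $N$. In case (\ref{prescribe_b}), let $a$ be the other end of the block containing $s$. Then $a\in N\setm S$. Set $x_e=t_e$ for $e\in S\setm\{s\}$, and set $x_e=t_s/C$ for all remaining $e\in N\setm\{a\}$. If $C$ exceeds the sum of the coefficients of $L_s$, then these coordinates contribute less than $t_s$ to $L_s(x)$. Since $L_s$ has a positive coefficient at $a$, some $x_a>0$ gives $L_s(x)=t_s$.
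\end{proof}

A frame is \emph{tight} if $|B_j|+|B_{j+1}|=\dim U+2$ for all $j$. This is the case of equality in the inequality from the proof of Proposition~\ref{prop_lower}.

\begin{lemma}\label{lem_tight}
Every tight frame is flexible.
\end{lemma}

\begin{proof}
By rotation, it suffices to consider break $0$. Put $D=D_0$ and $N=E\setm D$. If $D$ is empty, then $U=0$ and there is nothing to prove.

For a gap $g=(e,e')$ of $B_1$, the equation $u^g\cdot z=0$ expresses $z_{e'}$ as a positive multiple of $z_e$ plus a nonnegative combination of coordinates outside $B_1$. For a gap of $B_m$, it expresses $z_e$ as a positive multiple of $z_{e'}$ plus a nonnegative combination of coordinates outside $B_m$. Together, these $|D|$ equations have the form
\begin{equation}\label{eq_system}
z_D=Mz_D+Kz_N,
\end{equation}
where $M$ and $K$ are nonnegative matrices.

Let $n=|E|$ and $H=\sum_{i<n}M^iK$. Following the gaps of $B_1$ back to its first element shows that each row of $H$ indexed by $B_1\cap D$ has a positive entry in the column of that element. Likewise, each row indexed by $B_m\cap D$ has a positive entry in the column of the last element of $B_m$. A $0$-separator $z$ is a positive solution of (\ref{eq_system}), so
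$$z_D=M^nz_D+Hz_N>M^nz_D$$
in every coordinate. Hence, the spectral radius of $M$ is less than $1$.

It follows that the equations (\ref{eq_system}) are linearly independent and are equivalent to $z_D=\sum_{i\geq 0}M^iKz_N$. Tightness means that $|D|=\dim U$, so they define $U^\perp$. The rows of $\sum_{i\geq 0}M^iK$ are the required forms.
\end{proof}

\subsection{Frames of corank two and three}\label{subsec_basic}

Fix $m\geq 3$ and a set $T\subseteq\{1,\ldots,m\}$, no two elements of which are consecutive modulo $m$. We take \emph{long} blocks $B_j=\{a_j<h_j<b_j\}$ for $j\in T$ and \emph{short} blocks $B_j=\{a_j<b_j\}$ for $j\notin T$. For $t\in\Zbb$, write
$$[t]=\frac{\sin(t\pi/m)}{\sin(\pi/m)}.$$
Then $[-t]=[t+m]=-[t]$, $[0]=0$, $[1]=1$, and $[t]\geq 1$ for $1\leq t\leq m-1$.

Choose signs $\sigma_j\in\{1,-1\}$ for $j\in T$. Define vectors $x^k$ for $k\in\Zbb$, and a vector $y$, by listing their coordinates on each block.
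$$
\begin{array}{c|c|c}
 & B_j\text{ short} & B_j\text{ long}\\ \hline
x^k & ([k-j-1],\ [k-j+1]) & ([k-j-1],\ 2[k-j],\ [k-j+1])\\
y & (0,\ 0) & \sigma_j\cdot(-1,\ 2,\ -1)
\end{array}
$$
Let $U$ be the span of these vectors. The witness of a short block $B_k$ is $x^k$. The witnesses of a long block $B_k$ are $x^k+\sigma_ky$ for $(a_k,h_k)$ and $x^k-\sigma_ky$ for $(h_k,b_k)$. We denote this data by $Y(m,T)$, as the choice of signs will not matter.

\begin{lemma}\label{lem_basic}
$Y(m,T)$ is a flexible frame with $2m+|T|$ elements. Its corank is $2$ if $T=\emptyset$ and $3$ otherwise.
\end{lemma}

\begin{proof}
There are vectors $p,q$ such that $x^k=\cos(k\pi/m)p+\sin(k\pi/m)q$ for all $k$. On a short block $B_j$, the vectors $x^j$ and $x^{j+1}$ restrict to the independent vectors $(-1,1)$ and $(0,[2])$, while $y$ vanishes. This gives the corank. It also shows that $\gamma_j(x^k)=[k-j]$ and $\gamma_j(y)=0$ define a linear functional on $U$, which proves (F3).

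We now check (F2). On their own blocks, the witnesses restrict to $(-1,1)$, $(-2,2,0)$, and $(0,-2,2)$. Let $j\neq k$. Every coordinate of $x^k$ on $B_j$ is zero or has the sign of $k-j$, and these coordinates are not all zero. Adding $\pm y$ matters only if both $B_j$ and $B_k$ are long. In that case $2\leq|k-j|\leq m-2$, so the coordinates of $x^k$ on $B_j$ have absolute values at least $1,2,1$, and no sign is reversed. Finally, the witnesses of a long block are nonzero on the neighboring blocks, which are short.

It remains to show that every break is solvable, which includes (F1). Since $[t-m]=-[t]$, rotation takes $Y(m,T)$ to data of the same form, with $T$ shifted and possibly one sign $\sigma_j$ changed. So we need only treat break $0$. The vectors $x^1,x^m,y$ span $U$, and
$$x^1_{a_m}=[-m]=0,\qquad x^m_{b_1}=[m]=0.$$
There are three cases.

Suppose $B_1$ and $B_m$ are both short. Let $N$ consist of all ends other than $b_1$ and $a_m$. For $j\in T$, set $z_{h_j}=(z_{a_j}+z_{b_j})/2$, so that $y\cdot z=0$. The equation $x^1\cdot z=0$ gives $z_{b_1}$ as $z_{a_1}$ plus a nonnegative combination of coordinates that are already known. The equation $x^m\cdot z=0$ gives $z_{a_m}$ as $z_{b_m}$ plus such a combination.

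Suppose $B_1$ is long, so that $B_m$ is short. Let $N=E\setm\{h_1,b_1,a_m\}$. Both witnesses of $B_1$ vanish at $a_m$. They give $z_{h_1}$ and then $z_{b_1}$ as nonnegative combinations of the coordinates in $N$, each with a positive coefficient at $a_1$. The equation $x^m\cdot z=0$ then gives $z_{a_m}$ as such a combination, with a positive coefficient at $b_m$. The three witnesses we used span $U$, so $z\in U^\perp$.

Suppose $B_m$ is long, so that $B_1$ is short. Both witnesses of $B_m$ vanish at $b_1$. As in the previous case, we solve for $z_{h_m}$, then $z_{a_m}$, and then $z_{b_1}$.
\end{proof}

\begin{example}\label{example_six}
The witnesses of $Y(3,\emptyset)$ are
$$(-1,1,-1,0,0,-1),\qquad(0,1,-1,1,-1,0),\qquad(1,0,0,1,-1,1).$$
The second is the sum of the other two. This frame has six elements and dimension $4$, so it gives a path with two flips on a $4$-dimensional zonotope.
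\end{example}

\section{Operations on frames}\label{sec_operations}

\subsection{Gluing}\label{subsec_glue}

The main result of this section joins two frames block by block. The resulting frame has no more blocks than the first one.

\begin{proposition}\label{prop_glue}
Let $X$ and $Y$ be flexible frames with blocks $B^X_1,\ldots,B^X_m$ and $B^Y_1,\ldots,B^Y_q$, where $3\leq q\leq m$. There is a frame with $m$ blocks whose corank is the sum of the coranks of $X$ and $Y$, and whose $k$th block has size
$$|B^X_k|+|B^Y_k|-1\quad\text{if }k\leq q,\qquad |B^X_k|\quad\text{if }k>q.$$
\end{proposition}

\begin{proof}
Form $B_1$ by placing $B^Y_1$ \emph{before} $B^X_1$, and identifying the last element of $B^Y_1$ with the first element of $B^X_1$. For $2\leq k\leq q$, form $B_k$ by placing $B^Y_k$ \emph{after} $B^X_k$, and identifying the last element of $B^X_k$ with the first element of $B^Y_k$. For $k>q$, set $B_k=B^X_k$. Let $s_k$ be the shared element of $B_k$, and let $S=\{s_1,\ldots,s_q\}$. Every gap of a new block is a gap of $X$ or a gap of $Y$.

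Choose $C\geq 1$ so that Lemma~\ref{lem_prescribe} holds for both frames, and set $\lambda_k=C^{-2k}$. Let $\Lambda$ be the map that multiplies the coordinates in $B^Y_k$ by $\lambda_k$. Extending vectors by zero, we define
$$U=U_X+\Lambda U_Y.$$
As witnesses, we take those of $X$ and the images under $\Lambda$ of those of $Y$. Condition (F2) is then inherited.

The sum defining $U$ is direct. Indeed, $S$ misses the set $D_1$ of $Y$. By Lemma~\ref{lem_prescribe}(\ref{prescribe_a}), the projection of $U_Y^\perp$ to $\Rbb^S$ contains an open orthant, so it is all of $\Rbb^S$. Hence, no nonzero vector of $U_Y$ is supported on $S$, and $U_X\cap\Lambda U_Y=0$. This gives the corank.

For (F3), let $\gamma_j$ agree with $\gamma^X_j$ on $U_X$. On $\Lambda U_Y$, let it be $\gamma^Y_j\circ\Lambda^{-1}$ if $j\leq q$, and $(\gamma^Y_q-\gamma^Y_1)\circ\Lambda^{-1}$ if $j>q$. The functional $\gamma^Y_q-\gamma^Y_1$ is negative on every witness of $Y$, as required.

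We turn to (F1). Fix $0\leq j\leq m-1$. We seek a $j$-separator $z^X$ of $X$, and a vector $z^Y\in U_Y^\perp$ that is negative on the blocks $B^Y_k$ with $k\leq j$ and positive on the others, such that
\begin{equation}\label{eq_match}
|z^X_{s_k}|=t_k,\qquad |z^Y_{s_k}|=\lambda_kt_k\qquad(1\leq k\leq q)
\end{equation}
for some positive numbers $t_k$. Then $z^X$ and $\Lambda^{-1}z^Y$ agree on $S$, and together they form a $j$-separator of the new frame. We distinguish three cases.

\begin{enumerate}
\item Suppose $j=0$ or $j\geq q$. Then $S$ misses the set $D_j$ of $X$. Take $z^Y$ to be a $0$-separator of $Y$ if $j=0$, and the negative of one if $j\geq q$. This determines the $t_k$, and Lemma~\ref{lem_prescribe}(\ref{prescribe_a}) provides $z^X$.

\item Suppose $j=1$. Then $S$ misses the set $D_1$ of $Y$. Take any $1$-separator $z^X$ of $X$. This determines the $t_k$, and Lemma~\ref{lem_prescribe}(\ref{prescribe_a}) provides $z^Y$.

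\item Suppose $2\leq j\leq q-1$. The only element of $S$ that can lie in the set $D_j$ of $X$ is $s_{j+1}$, and the only one that can lie in the set $D_j$ of $Y$ is $s_j$. Set $t_j=1$ and $t_{j+1}=C$, and take the other $t_k$ positive and sufficiently small. Since $\lambda_j=C^2\lambda_{j+1}$, we have
$$t_{j+1}\geq Ct_k\quad(k\neq j+1),\qquad \lambda_jt_j\geq C\lambda_kt_k\quad(k\neq j).$$
Lemma~\ref{lem_prescribe} now provides both $z^X$ and $z^Y$.
\end{enumerate}

In each case (\ref{eq_match}) holds, so (F1) is satisfied.
\end{proof}

\begin{remark}
The exceptional order in the first block is what makes the argument work. If $q=m$ and every block of $Y$ were placed after the corresponding block of $X$, then every break would fall under the third case. The resulting conditions $\lambda_j\geq C^2\lambda_{j+1}$ cannot hold all the way around a cycle when $C>1$.
\end{remark}

\begin{corollary}\label{cor_tower}
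For $m\geq 3$ and $r\geq 0$, there is a flexible frame $X(m,r)$ of corank $2r$ with $m$ blocks of size $r+1$.
\end{corollary}

\begin{proof}
For $r=0$, take $m$ singleton blocks and $U=0$. Given $X(m,r)$, apply Proposition~\ref{prop_glue} to it and $Y(m,\emptyset)$ to obtain $X(m,r+1)$. All of these frames are tight, so they are flexible by Lemma~\ref{lem_tight}.
\end{proof}

\subsection{Adding an element}

\begin{lemma}\label{lem_add}
Given a frame with $m$ blocks and $n$ elements, there is a frame of the same dimension with $m$ blocks and $n+1$ elements.
\end{lemma}

\begin{proof}
Let $e$ be the last element of $B_1$, and let $p\in B_2$. Append a new element $e'$ to $B_1$, and extend the vectors of $U$ by zero. Adjoin to $U$ the vector $u$ with $u_e=-1$, $u_{e'}=1$, $u_p=-\varepsilon$, and all other coordinates zero. It serves as the witness of $(e,e')$, and the corank increases by one. Fix one separator $z$ for each break, and extend it by $z_{e'}=z_e+\varepsilon z_p$. For small $\varepsilon>0$, this coordinate has the sign of $z_e$, which gives (F1). For (F3), set $\gamma_j(u)=\sgn(1-j)$.
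\end{proof}

\section{The minimum number of flips}\label{sec_proof}

We now assemble the frames of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Set $c=n-d\geq 2$ and
$$m=\left\lceil\frac{2n}{c+2}\right\rceil=\left\lceil 2+\frac{2(d-2)}{c+2}\right\rceil.$$
Then $3\leq m\leq\lceil(d+2)/2\rceil$. By Propositions~\ref{prop_lower} and~\ref{prop_realize}, it suffices to construct a frame of dimension $d$ with $m$ blocks and $n$ elements. By Lemma~\ref{lem_add}, it is enough to find one with at most $n$ elements.

If $d=3$, then $m=3$, and we take $X(3,0)$. Assume that $d\geq 4$, so that $m\leq d-1$. Let $c_0$ be the least integer $c_0\geq 2$ such that $n_0=d+c_0$ satisfies
\begin{equation}\label{eq_upper}
2n_0\leq m(c_0+2).
\end{equation}
The integer $c$ has this property, so $n_0\leq n$. If $c_0\geq 3$, then minimality gives
\begin{equation}\label{eq_lower}
2(n_0-1)>m(c_0+1).
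\end{equation}
We construct a frame with $m$ blocks, $n_0$ elements, and corank $c_0$.

Suppose first that $c_0=2r+2$ is even, and set $q=n_0-m(r+1)$. By (\ref{eq_upper}), we have $q\leq m$. If $r=0$, then $q=d+2-m\geq 3$. If $r\geq 1$, then (\ref{eq_lower}) gives $q>m/2+1$, and again $q\geq 3$. Gluing $X(m,r)$ and $Y(q,\emptyset)$ by Proposition~\ref{prop_glue} produces a frame of corank $2r+2$ with $m(r+1)+2q-q=n_0$ elements.

Suppose now that $c_0=2r+3$ is odd, and set $b=n_0-m(r+2)$. By (\ref{eq_upper}) and (\ref{eq_lower}), we have $2\leq b\leq m/2$. Hence, no two elements of $T=\{2,4,\ldots,2b\}$ are consecutive modulo $m$. Gluing $X(m,r)$ and $Y(m,T)$ produces a frame of corank $2r+3$ with $m(r+1)+(2m+b)-m=n_0$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_two}]
The bound in Proposition~\ref{prop_lower} is always at least $2$ for $d\geq 3$. It equals $2$ exactly when $2n\leq 3(n-d+2)$, that is, when $n\geq 3d-6$. Since $3d-6\geq d+2$ for $d\geq 4$, the first statement follows from Proposition~\ref{prop_lower} and Theorem~\ref{thm_main}. A graph with a vertex of degree two has connectivity at most $2$, and $G(Z,f)$ is $2$-connected by \cite{athanasiadis.edelman.reiner}.
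\end{proof}

\begin{example}\label{example_nine}
We illustrate the construction for $d=5$ and $n=9$ by gluing two copies of the frame in Example~\ref{example_six}. Here the scaling factors $(\lambda_1,\lambda_2,\lambda_3)=(1,2,1)$ already suffice. The blocks are $\{1,2,3\}$, $\{4,5,6\}$, and $\{7,8,9\}$, and $U$ is the dependency space of the columns $v_1,\ldots,v_9$ of
$$\left(\begin{matrix}
1&1&2&0&0&0&2&1&0\\
0&0&1&1&0&0&0&0&0\\
0&2&2&0&1&0&3&0&0\\
0&0&2&0&0&1&2&2&0\\
0&1&2&0&0&0&2&1&1
\end{matrix}\right).$$
The functionals $(1,1,1,1,1)$, $(-10,1,3,5,1)$, and $(-2,-12,-8,-1,16)$ give separators for breaks $0$, $1$, and $2$. The six witnesses are the relations
\begin{align*}
-v_1+v_2-2v_5-v_9&=0, & -v_2+v_3-v_4-v_8&=0,\\
v_3-v_4+v_5-v_7&=0, & v_2-2v_5+2v_6-v_8&=0,\\
v_2+v_5-v_7+v_8&=0, & v_1+2v_6-v_8+v_9&=0.
\end{align*}
After the perturbation in Proposition~\ref{prop_realize}, the only flips of the path $1,2,\ldots,9$ are the transpositions of $3,4$ and of $6,7$. By Corollary~\ref{cor_two}, no $5$-dimensional zonotope with fewer generators has a path with two flips.
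\end{example}

\begin{remark}
For $d+2\leq n<3d-6$, Theorem~\ref{thm_main} determines the least possible minimum degree of $G(Z,f)$, and so it bounds the least possible vertex connectivity from above. We have not determined whether these two minima agree in that range.
\end{remark}

\begin{thebibliography}{9}

\bibitem{athanasiadis.deloera.zhang}
C.~A. Athanasiadis, J.~A. De~Loera, and Z.~Zhang.
\newblock Enumerative problems for arborescences and monotone paths on polytope graphs.
\newblock {\em J. Graph Theory}, 99:58--81, 2022.

\bibitem{athanasiadis.edelman.reiner}
C.~A. Athanasiadis, P.~H. Edelman, and V.~Reiner.
\newblock Monotone paths on polytopes.
\newblock {\em Math. Z.}, 235:315--334, 2000.

\bibitem{athanasiadis.santos}
C.~A. Athanasiadis and F.~Santos.
\newblock Monotone paths on zonotopes and oriented matroids.
\newblock {\em Canad. J. Math.}, 53:1121--1140, 2001.

\bibitem{billera.kapranov.sturmfels}
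L.~J. Billera, M.~M. Kapranov, and B.~Sturmfels.
\newblock Cellular strings on polytopes.
\newblock {\em Proc. Amer. Math. Soc.}, 122:549--555, 1994.

\bibitem{billera.sturmfels}
L.~J. Billera and B.~Sturmfels.
\newblock Fiber polytopes.
\newblock {\em Ann. of Math. (2)}, 135:527--549, 1992.

\bibitem{bjorner.ea}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\newblock {\em Oriented Matroids}.
\newblock Cambridge University Press, second edition, 1999.

\bibitem{cordovil.moreira}
R.~Cordovil and M.~L. Moreira.
\newblock A homotopy theorem on oriented matroids.
\newblock {\em Discrete Math.}, 111:131--136, 1993.

\bibitem{reiner.roichman}
V.~Reiner and Y.~Roichman.
\newblock Diameter of graphs of reduced words and galleries.
\newblock {\em Trans. Amer. Math. Soc.}, 365:2779--2802, 2013.

\end{thebibliography}

\end{document}
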